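\documentclass[10pt]{article}

\usepackage{tikz, float}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}

\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\mv}[1]{\mathsf{#1}}

\begin{document}
\baselineskip = 15pt

\title{Undecidability of Compatibility of a Polyomino\\ with the Domino}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recent works have steadily lowered the number of tiles needed to make tiling of the whole space undecidable. Much less is known about tiling a finite region which is not given in advance. Two polyominoes are compatible if some figure can be tiled by copies of the first and also by copies of the second. This paper shows that no algorithm decides whether two polyominoes are compatible. The problem remains undecidable when one of them is the domino, the smallest tile for which the question is not trivial, and the other is simply connected. The proof stores a whole finite automaton in one polyomino, and lets the offsets between neighboring copies select its states. As a consequence, the size of the smallest common multiple of a polyomino and the domino has no computable bound.
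\end{abstract}

\section{Introduction}

This paper is about the following problem on common multiples of polyominoes, a subject which goes back to Golomb \cite{g81}.

\begin{Problem}[Compatibility of two polyominoes]\label{pro_main}
A polyomino is a finite edge-connected set of cells of the square grid, and a copy of it is its image under a translation, rotation, reflection or any other symmetry of the grid. Two polyominoes $P$ and $Q$ are compatible if some polyomino, called a common multiple, can be tiled by copies of $P$ and can also be tiled by copies of $Q$. Is there an algorithm to decide whether $P$ and $Q$ are compatible?
\end{Problem}

Every polyomino is compatible with the monomino. Beyond this case, the problem has been studied mostly pair by pair \cite{clw02,bcllw05}. Compatibility is shown by exhibiting a common multiple, which can be large even for two pentominoes, and incompatibility is shown by exhaustion or by an argument special to the pair. To our knowledge, Problem \ref{pro_main} has remained open.

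The closest earlier results on finite regions need larger sets of tiles. Beauquier and Nivat showed that it is undecidable whether some region has two different tilings by a given set of polyominoes \cite{bn03}. J. Yang showed that it is undecidable whether a set of $19$ polyominoes tiles some rectangle \cite{y14}. His proof passes through \textit{Wang tiles}, which are unit squares with colored sides. They are placed by translation, and touching sides must have equal colors. One of the colors is called white, and a tiled rectangle is \textit{white} if its whole boundary is white.

\begin{Theorem}[\cite{y14}]\label{thm_rect}
It is undecidable whether a finite set of Wang tiles tiles some white rectangle.
\end{Theorem}

Some tiles in \cite[Section 3]{y14} are bars. They become unit squares when they are cut apart, with a new color on each cut.

For tilings of the whole space, Ollinger obtained undecidability with a fixed number of tiles by listing all the Wang tiles on one polyomino \cite{o09}. Yang and Zhang developed this into a compact framework \cite{yz24}. A single encoder stores all the options, its offset decides which option is exposed through a window, and small tiles of a fixed shape pass the choice on. Translational tiling of $\mathbb{Z}^3$ is now known to be undecidable even with one tile \cite{dl26}. There are also results in which one tile is very small. The MIT--ULB CompGeom Group showed that tiling a periodic subset of the plane is undecidable for a tromino, whereas for the domino it can be decided in polynomial time \cite{mit25}.

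We carry the encoder idea of \cite{yz24} over to Problem \ref{pro_main}, and find that here the domino is already enough. A polyomino is \textit{simply connected} if its complement is edge-connected.

\begin{Theorem}[Undecidability with the Domino]\label{thm_main}
It is undecidable whether a given simply connected polyomino is compatible with the domino.
\end{Theorem}

Thus the answer to Problem \ref{pro_main} is negative. Since figures of bounded size can be searched exhaustively, we also get the following.

\begin{Corollary}
There is no computable function $f$ such that every polyomino with $m$ cells which is compatible with the domino has a common multiple with it of at most $f(m)$ cells.
\end{Corollary}

We derive Theorem \ref{thm_main} from a statement about closed walks. A \textit{turning graph} is a directed graph on the \textit{states} $1,\dots,n$, where $n\geq 2$, with at most one edge between any two states. Each state $q$ carries two perpendicular unit vectors $\inn(q),\out(q)\in\mathbb{Z}^2$, and every edge $q\to q'$ satisfies $\out(q)=\inn(q')$. A walk $q_1,q_2,\dots$ in the graph visits the points
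\[
z_1=0,\qquad z_{i+1}=z_i+\out(q_i).
\]
A closed walk $q_1,\dots,q_m,q_{m+1}=q_1$ is a \textit{loop} if $z_{m+1}=z_1$ and the points $z_1,\dots,z_m$ are distinct.

\begin{Theorem}[Undecidability of Loops]\label{thm_loop}
It is undecidable whether a given turning graph has a loop.
\end{Theorem}

Theorem \ref{thm_loop} is a variant of the known undecidability of closed snakes of Wang tiles, due to Ebbinghaus \cite{e82} and Kari \cite{k02}. We include a proof because we need this particular form. The device of drawing colors as spikes of the walk itself also comes from the literature on snakes \cite{akkrs09}. The new part of the paper is the passage from turning graphs to a single polyomino.

Section \ref{sec_loop} proves Theorem \ref{thm_loop}. Section \ref{sec_domino} constructs the polyomino and proves Theorem \ref{thm_main}. Section \ref{sec_conclu} lists some questions which are left open.

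\section{Undecidability of Loops in Turning Graphs}\label{sec_loop}

Fix a finite set $\mathcal{T}$ of Wang tiles. We write walks in $\mathbb{Z}^2$ as words in the four unit steps $\mv{E},\mv{N},\mv{W},\mv{S}$. A closed walk is \textit{simple} if its only repeated point is the common start and end.

\subsection{Building Blocks}

There are four \textit{segments}, namely $\mv{EEE}$, $\mv{NESEE}$, $\mv{ESENE}$ and $\mv{NESSENE}$ (see Figure \ref{fig_seg}). Each of them leads from $(0,0)$ to $(3,0)$ without repeating a point. The second and the fourth have an \textit{upper spike}, consisting of $(0,1)$ and $(1,1)$. The third and the fourth have a \textit{lower spike}, consisting of $(1,-1)$ and $(2,-1)$. If one segment is drawn two units above another, they meet exactly when the lower one has an upper spike and the upper one has a lower spike.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.6]
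\foreach \x in {0,5,10,15}
{
\draw[help lines, color=gray!50] (\x,-1) grid (\x+3,1);
}
\draw[very thick,->] (0,0)--(3,0);
\draw[very thick,->] (5,0)--(5,1)--(6,1)--(6,0)--(8,0);
\draw[very thick,->] (10,0)--(11,0)--(11,-1)--(12,-1)--(12,0)--(13,0);
\draw[very thick,->] (15,0)--(15,1)--(16,1)--(16,-1)--(17,-1)--(17,0)--(18,0);
\end{tikzpicture}
\end{center}
\caption{The four segments.}\label{fig_seg}
\end{figure}

A \textit{row} is a nonempty horizontal sequence of tiles of $\mathcal{T}$ in which touching sides match and both ends are white. The \textit{top label} of a tile in a row records its top color, whether it is the leftmost tile, and whether it is the rightmost tile. The \textit{bottom label} is defined in the same way from the bottom color. Number the possible labels $1,\dots,c$.

The \textit{walk of a tile} consists of $c$ segments. The $i$-th segment has an upper spike if and only if $i$ is the top label, and it has a lower spike if and only if $i$ is not the bottom label. So when the walk of one tile is drawn two units above that of another, they are disjoint if and only if the two facing labels are equal. The \textit{walk of a row} is one step $\mv{E}$ followed by the walks of its tiles. It repeats no point, and it has no spike in its first or last column.

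\subsection{The Turning Graph}

A \textit{round} is a word obtained as follows. Choose rows $R_1,\dots,R_{2h}$, where $h\geq 1$, such that the bottom of $R_1$ and the top of $R_{2h}$ are white. Nothing else is required of them. Traverse the walks of these rows in order, the odd ones forwards and the even ones backwards, with the steps $\mv{NN}$ between consecutive rows. Finish with the \textit{return} $\mv{W}\mv{S}^k\mv{E}$, for some $k\geq1$.

\begin{Lemma}\label{lem_round}
\begin{itemize}
\item[(a)] A round visits no point more than four times.
\item[(b)] If $\mathcal{T}$ tiles a white rectangle, then some round is a simple closed walk.
\item[(c)] If some round repeats no point, except that it may end where it starts, then $\mathcal{T}$ tiles a white rectangle.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) A point lies on at most two walks of rows, one connection $\mv{NN}$, and the return. None of these pieces repeats a point.

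(b) By stacking two copies of the rectangle, we may assume that its height is an even number $2h$. Use its rows, and take $k=4h-2$. Facing labels agree, so the walks of the rows are disjoint. The connections run in the first and last columns, where there are no spikes. The return runs one column further to the left and closes the walk.

(c) Two consecutive rows are joined at a common end, so the walks of their tiles are aligned starting from that end. As the walks are disjoint, facing labels agree. In particular, the tile at the far end of the shorter row faces a tile which is also at the far end of its row. Hence the two rows have the same length, and their colors match. The rows therefore form a white rectangle.
\end{proof}

The rounds form a regular language. Indeed, an automaton only has to remember the current tile with its labels, its position in the walk of that tile, the direction of the row, and whether the row is the first or the last one. If the language is empty, then $\mathcal{T}$ tiles no white rectangle. This can be checked, so we assume that it is not empty.

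Take a nondeterministic automaton for the rounds, with one letter on each edge, in which every vertex lies on an accepting path. We may assume that it has one initial vertex, with no incoming edge, and one final vertex, with no outgoing edge. Merge these two into a \textit{home} vertex, and call the result $\mathcal{A}$. Now subdivide each edge of $\mathcal{A}$ into four edges, labeled according to the substitution
\[
\theta:\quad \mv{E}\mapsto \mv{ENEN},\qquad \mv{N}\mapsto \mv{WNWN},\qquad \mv{W}\mapsto \mv{WSWS},\qquad \mv{S}\mapsto \mv{ESES}.
\]
In the resulting graph $\mathcal{A}'$, horizontal and vertical steps alternate along every walk, and every closed walk has length divisible by $4$.

The turning graph $\Gamma$ has one state $(a,b)$ for each pair of consecutive edges $a,b$ of $\mathcal{A}'$. The vectors $\inn(a,b)$ and $\out(a,b)$ are the steps written on $a$ and $b$, and the edges of $\Gamma$ are all the pairs $(a,b)\to(b,b')$. No two edges of $\Gamma$ are opposite, because $\mathcal{A}'$ has no closed walk of length $2$.

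\subsection{Proof of Theorem \ref{thm_loop}}

\begin{proof}[Proof of Theorem \ref{thm_loop}]
By Theorem \ref{thm_rect}, it suffices to show that $\Gamma$ has a loop if and only if $\mathcal{T}$ tiles a white rectangle. Up to the choice of a starting point, the closed walks of $\Gamma$ trace the words $\theta(u)$, where $u$ is the word of a closed walk of $\mathcal{A}$. A point $(i,j)$ visited by $u$ corresponds to the point $(2i-2j,2i+2j)$ visited by $\theta(u)$. We call the points of the latter form \textit{nodes}.
\begin{itemize}
\item Suppose that $\mathcal{T}$ tiles a white rectangle, and let $u$ be the round of Lemma \ref{lem_round}(b). Then $\theta(u)$ is closed and repeats no node. Between two nodes it visits three points, whose coordinates have parities (odd, even), (odd, odd) and (even, odd). The first point has only one node as a neighbor, namely the node just left. The second is the midpoint of the two nodes, and determines the corresponding edge of $u$. The third has only one node as a neighbor, namely the node about to be entered. As $u$ is simple, none of these points is repeated. So $\Gamma$ has a loop.

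\item Suppose that $\Gamma$ has a loop, tracing $\theta(u)$. Then $u$ is a simple closed walk. If the corresponding closed walk of $\mathcal{A}$ avoided the home vertex, then every power $u^k$ would be a factor of some round, contrary to Lemma \ref{lem_round}(a). So a cyclic shift of $u$ is a concatenation of rounds. Lemma \ref{lem_round}(c) applies to the first of them, and $\mathcal{T}$ tiles a white rectangle.
\end{itemize}
This proves the equivalence and the theorem.
\end{proof}

\section{Undecidability of Compatibility with the Domino}\label{sec_domino}

Fix a turning graph $\Gamma$ with states $1,\dots,n$ and at least one edge. For an edge $e$ from $q$ to $q'$, we write $\tail(e)=q$ and $\head(e)=q'$. We will construct a simply connected polyomino $P$ which is compatible with the domino if and only if $\Gamma$ has a loop.

The plan is as follows. The polyomino has one tunnel for each state. A domino tiling exists only if every tunnel is entered, at one of its two ends, by a tooth of another copy. A copy placed at the entrances of the tunnels serves all of them but one, and its offset selects the one which is left. That tunnel must then be served at its exit by the next copy.

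\subsection{Building Blocks}

The cell $(x,y)$ is the square $[x,x+1]\times[y,y+1]$. We use the even integers
\[
w=8n+10,\qquad U=3^{n+1}w,\qquad L=10nU,\qquad B=L+3U,\qquad \sigma_p=5pU\quad(1\leq p\leq n).
\]

The \textit{core} is the square $[-L,L]^2$. The \textit{tunnel} $p$ is the L-shaped set of cells $(x,y)$ with
\[
x,y\geq -B,\qquad \sigma_p-4\leq\max(x,y)<\sigma_p+4 .
\]
The \textit{sleeve} $p$ is defined in the same way, with $6$ in place of $4$. It passes through the core and sticks out by $3U$ at the bottom and at the left (see Figure \ref{fig_tile}). The \textit{body} is the union of the core and the sleeves, with all the tunnels removed. It is a disjoint union of $2\times2$ squares.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.5]
\fill[gray!30] (0,0) rectangle (8,8);
\foreach \s in {4.8,5.9,7}
{
\draw[gray!30,line width=8pt] (\s,-1.3)--(\s,\s)--(-1.3,\s);
\draw[white,line width=4pt] (\s,-1.3)--(\s,\s)--(-1.3,\s);
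\draw[blue!60,thick] (\s,-1.15)--(\s,\s)--(-1.15,\s);
\fill[gray!60] (\s-0.32,-1.6) rectangle (\s+0.32,-1.3);
\fill[gray!60] (-1.6,\s-0.32) rectangle (-1.3,\s+0.32);
}
\foreach \s/\l in {1.3/2.4,2.5/2.1,5.35/2.6}
{
\draw[orange,thick] (\s,0)--(\s,-\l);
}
\foreach \s/\l in {0.9/2.2,2/2.2,3.1/2.6,6.45/2.4}
{
\draw[orange,thick] (0,\s)--(-\l,\s);
}
\node at (2.3,2.3) {core};
\node at (10,-1.4) {in-sockets};
\node at (-3.6,7.4) {out-sockets};
\end{tikzpicture}
\end{center}
\caption{Sketch of $P$ with three tunnels and some teeth (orange), not to scale.}\label{fig_tile}
\end{figure}

Near the lower end of tunnel $p$, write $[i,k]$ for the cell $(\sigma_p-4+i,-B+k)$. The tunnel occupies the columns $0\leq i\leq7$ and ends in the row $k=0$. We add the following parts (see Figure \ref{fig_socket}).

\begin{itemize}
\item The \textit{first wire} and the \textit{second wire} consist of the cells with $x,y\geq -B+1$ for which $\max(x,y)$ equals $\sigma_p-2$ and $\sigma_p+1$, respectively. Each is a path with one bend and an odd number of cells. Their lower ends are $[2,1]$ and $[5,1]$.

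\item The \textit{bridge} consists of the three dominoes $\{[0,4],[1,4]\}$, $\{[3,4],[4,4]\}$ and $\{[6,4],[7,4]\}$. It joins the wires to each other and to both walls of the tunnel. It touches the first wire only at its fourth cell.

\item Put $j=4p-1$. The \textit{neck} is the path
\[
[3,-1],\ [3,-2],\ [3,-3],\ [4,-3],\ \dots,\ [3+j,-3],\ [3+j,-4],\ [3+j,-5].
\]
Its $j+1$ cells in the row $k=-3$ form the \textit{jog}. The \textit{cap} is the rectangle $-3\leq i\leq 4n+6$, $-5\leq k\leq-1$, with the neck removed. Every cell of the cap lies in a $2\times2$ square of the cap. Since $j$ is odd, the cap can be tiled by horizontal dominoes in its middle row and vertical dominoes elsewhere.
\end{itemize}

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.36]
\fill[gray!30] (-2,0) rectangle (0,8);
\fill[gray!30] (8,0) rectangle (10,8);
\fill[gray!60] (-3,-5) rectangle (15,0);
\fill[blue!35] (2,1) rectangle (3,8);
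\fill[blue!35] (5,1) rectangle (6,8);
\fill[green!45] (0,4) rectangle (2,5);
\fill[green!45] (3,4) rectangle (5,5);
\fill[green!45] (6,4) rectangle (8,5);
\fill[orange!60] (3,1) rectangle (5,2);
\fill[orange!60] (3,-3) rectangle (4,1);
\fill[orange!60] (3,-3) rectangle (7,-2);
\fill[orange!60] (6,-8) rectangle (7,-3);
\draw[help lines, color=black!35] (-3,-8) grid (15,8);
\node at (-4.8,0.5) {$k=0$};
\node at (0.5,8.8) {$i=0$};
\end{tikzpicture}
\end{center}
\caption{The end of an in-socket with $j=3$: sleeve and cap (gray), wires (blue), bridge (green), and a tooth of another copy (orange).}\label{fig_socket}
\end{figure}

The part of this structure below the core is the \textit{in-socket} $p$, and its \textit{axis} is the line $x=\sigma_p$. The left end of the tunnel gets a cap in the same way, reflected in the diagonal $x=y$ and with $j=4p+1$. This gives the \textit{out-socket} $p$, with axis $y=\sigma_p$. There is no second bridge. Note that the odd number $j$ determines the socket.

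The bridge divides the vacant cells of the tunnel into two \textit{rooms}, one for each socket. Each room is connected, and its only exit is the neck of its socket.

A \textit{tooth} for a socket is the path which starts with $[4,1],[3,1],[3,0]$, runs through the whole neck, and then continues straight outwards. For an out-socket we take the mirror image of this description. The first two cells form the \textit{tip} of the tooth, and they are adjacent to the ends of the two wires. The \textit{axis} of a tooth is that of its socket. Sockets and teeth lie within distance $4n+3$ of their axes. Hence two of them neither overlap nor touch if their axes are parallel and at least $w$ apart.

\subsection{Encoding the Edges by Offsets}

Let $t_q=2\cdot3^q$ if $\inn(q)$ is horizontal, and $t_q=2\cdot 3^q+1$ otherwise. Then $0<t_qw<U$. For an edge $e$ put $\delta_e=t_{\head(e)}-t_{\tail(e)}$. Since $\inn(\tail(e))$ and $\inn(\head(e))$ are perpendicular, we have
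\[
|\delta_e|=2\,\bigl|3^{\head(e)}-3^{\tail(e)}\bigr|\pm1 .
\]
The first term on the right is a multiple of $4$ which determines the two ends of $e$. Therefore,
\begin{equation}\label{eq_delta}
\text{the numbers $|\delta_e|$ are odd, and they are different for different edges.}
\end{equation}

For a state $q$ and a point $z\in\mathbb{Z}^2$, let $g(q,z)$ be the symmetry of the grid which sends the origin to
\[
(2L+8U)\,z+t_qw\,(1,1),
\]
and whose linear part sends $(0,1)$ to $\inn(q)$ and $(-1,0)$ to $\out(q)$. So a walk passing through $z$ in state $q$ enters the image of the core through its bottom side, and leaves through its left side. For an edge $e$ from $q$ to $q'$, define
\[
\pi_e=g(q,z)^{-1}\,g\bigl(q',z+\out(q)\bigr).
\]
This does not depend on $z$.

The left side of the core faces the bottom side of its image under $\pi_e$. The width $G_e=8U\pm\delta_ew$ of the corridor between them is even, and $7U<G_e<9U$. A line crossing this corridor has a coordinate $y$ relative to the first core and a coordinate $x$ relative to the second. They are related by
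\[
x=\varepsilon_ey+s_e,\qquad\text{where }\varepsilon_e=\pm1\text{ and }s_e=\pm\delta_ew .
\]
In particular, different edges have different maps $\pi_e$, by (\ref{eq_delta}).

\subsection{The Polyomino}

The polyomino $P$ consists of the body, the wires, the bridges, the caps, and the following teeth. Each tooth is continued across the corridor until it reaches the core of $P$.
\begin{itemize}
\item For every edge $e$ and every state $p\neq\head(e)$, the left side has a tooth $(e,p)$ for the image of the in-socket $p$ under $\pi_e$. Its axis is $y=\varepsilon_e(\sigma_p-s_e)$.
\item For every edge $e$, the bottom side has a tooth $e$ for the image of the out-socket $\tail(e)$ under $\pi_e^{-1}$. Its axis is $x=\varepsilon_e\sigma_{\tail(e)}+s_e$.
\end{itemize}
A tooth belonging to $e$ sticks out from the core by $G_e-3U+2$, and its number of cells is $(G_e-3U+2)+j+1$, which is even. All teeth and sockets stick out by less than $7U$. So none of them can reach the opposite core across any of the corridors.

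\begin{Lemma}\label{lem_fit}
For every edge $e$, the copies $P$ and $\pi_e(P)$ do not overlap. The in-sockets $p\neq\head(e)$ of $\pi_e(P)$ contain teeth of $P$, and the out-socket $\tail(e)$ of $P$ contains a tooth of $\pi_e(P)$. Moreover, $P$ is a simply connected polyomino.
\end{Lemma}

\begin{proof}
In the $x$-coordinate of $\pi_e(P)$, the axes of all the parts in the corridor are as follows.
\begin{center}
\begin{tabular}{lcc}
part & main term & remainder\\ \hline
in-socket $p$ of $\pi_e(P)$ & $\sigma_p$ & $0$\\
tooth $(f,p)$ of $P$ & $\varepsilon_e\varepsilon_f\sigma_p$ & $s_e-\varepsilon_e\varepsilon_fs_f$\\
out-socket $p$ of $P$ & $\varepsilon_e\sigma_p$ & $s_e$\\
tooth $f$ of $\pi_e(P)$ & $\varepsilon_f\sigma_{\tail(f)}$ & $s_f$
\end{tabular}
\end{center}
All these numbers are multiples of $w$, so two axes either coincide or are at least $w$ apart. The main terms are multiples of $5U$, and the remainders are less than $2U$ in absolute value. Thus two axes coincide only if their main terms agree and their remainders agree.

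By (\ref{eq_delta}), the remainders are even multiples of $w$ in the first two lines and odd multiples in the last two. Also by (\ref{eq_delta}), two parts in the same line have different axes. A coincidence between the first two lines forces $f=e$ and the same $p$. A coincidence between the last two lines forces $f=e$ and $p=\tail(e)$. These are exactly the teeth which were made for those sockets, and they occupy only vacant cells there. This proves the first two claims.

The table also shows that the sockets and teeth of a single copy do not touch each other. The pieces into which the tunnels cut the body are joined by the bridges. The wires are attached to the bridges, the two halves of each cap to the walls of its sleeve, and the teeth to the core. So $P$ is connected. The vacant cells outside the tunnels and necks form a connected set, and every room is joined to this set through a neck. So $P$ is simply connected.
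\end{proof}

The next lemma says that the sockets cannot be entered in any unintended way.

\begin{Lemma}\label{lem_key}
Let $C=g(P)$ and $C'=g'(P)$ be copies which do not overlap.
\begin{itemize}
\item[(a)] If $C'$ has a cell in the room of the in-socket $p$ of $C$, then $g=g'\pi_e$ for an edge $e$ with $\head(e)\neq p$.
\item[(b)] If $C'$ has a cell in the room of the out-socket $p$ of $C$, then $g'=g\pi_e$ for an edge $e$ with $\tail(e)=p$.
\end{itemize}
\end{Lemma}

\begin{proof}
The core of $C'$ contains a $10\times10$ square of cells of $C'$, and such a square does not fit in a room or a neck. As $C'$ is connected, it must contain the whole neck of the socket. The cells beside the neck belong to $C$. Hence the jog is a straight run of $j+1$ cells of $C'$ with a bend at each end. Each of its cells has exactly two neighbors in $C'$ and lies in no $2\times2$ square of $C'$.

We look for such runs in $P$. Every cell of the body or of a cap lies in a $2\times2$ square of $P$. The wires and bridges contain no such run, since each wire has only one bend, the bridges are straight, and the cells where they meet have four neighbors. A tooth has three bends. The first two are at distance $4$, and the last two are the ends of its jog. Since $j$ is odd, the run is the jog of a tooth of $C'$. Since $j$ determines the socket, this tooth was made for the socket in question.

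The jog and the next cell at each of its ends form a Z shape, whose only symmetries are the identity and a half-turn. So either the tooth sits in the socket exactly as it was designed to, or it is turned around. In the second case its tip points outwards, and the core of $C'$ can be reached from the jog only through the inner end of the neck. The core would then be trapped in the room, which is impossible. In the first case, the definition of the teeth gives (a) or (b).
\end{proof}

Finally, we note a simple fact:
\begin{equation}\label{eq_core}
\text{two copies overlap if the centers of their cores differ by at most $2U$ in each coordinate.}
\end{equation}
Indeed, the two cores then have more than $L^2$ cells in common. The tunnels remove at most $32nL$ cells from each core, and $64nL<L^2$.

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The polyomino $P$ can be computed from $\Gamma$, and it is simply connected by Lemma \ref{lem_fit}. By Theorem \ref{thm_loop}, it suffices to show that $P$ is compatible with the domino if and only if $\Gamma$ has a loop.

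Suppose first that $q_1,\dots,q_m$ is a loop, visiting $z_1,\dots,z_m$. Put $C_i=g(q_i,z_i)(P)$, with indices taken modulo $m$.
\begin{itemize}
\item The copies do not overlap. Their cores are disjoint, because the points $z_i$ are distinct. All the other cells of $C_i$ lie in the corridors leading to $C_{i-1}$ and $C_{i+1}$. These cells lie within $7nU$ of the center line of their side of the core, and hence more than $2U$ away from its corners. So parts in different corridors do not meet, and within one corridor Lemma \ref{lem_fit} applies. Consecutive copies touch at the tips of their teeth, so the union $F$ of all the copies is a polyomino.

\item By Lemma \ref{lem_fit}, the in-sockets $p\neq q_i$ of $C_i$ contain teeth of $C_{i-1}$, and the out-socket $q_i$ contains a tooth of $C_{i+1}$. Thus we have exactly one such tooth in each tunnel of $C_i$. Match the two cells of its tip with the adjacent ends of the two wires.

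\item What remains of each wire and each tooth is a path with an even number of cells. The bodies, bridges and caps can be tiled by dominoes on their own. Hence $F$ is a common multiple of $P$ and the domino.
\end{itemize}

Conversely, suppose that a polyomino $F$ is tiled by copies of $P$ and also by dominoes. For each copy $C$ in the first tiling, fix a symmetry $g_C$ with $C=g_C(P)$. If $g_{C'}=g_C\pi_e$, we call $C'$ a \textit{successor} of $C$, and $C$ a \textit{predecessor} of $C'$, \textit{via} $e$.
\begin{itemize}
\item Each copy has at most one successor, and the edge is unique as well. Indeed, any two successors overlap by (\ref{eq_core}), so they are the same copy, and different edges have different maps $\pi_e$. The same holds for predecessors.

\item Fix a copy $C$ and a state $p$, and number the cells of the first wire of tunnel $p$ by $1,\dots,2r+1$. Within $C$, the $r+1$ odd cells are adjacent only to the $r$ even cells. So some domino joins an odd cell to a cell of another copy, and that cell lies in one of the two rooms. By Lemma \ref{lem_key}, we obtain the following rule.
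\begin{quote}
For every state $p$, the copy $C$ has a predecessor via an edge whose head is not $p$, or a successor via an edge whose tail is $p$.
\end{quote}

\item Every copy has a predecessor. Otherwise the rule for $p=1$ and $p=2$ would give successors via two different edges. Define the \textit{state} $q(C)$ to be the head of the edge via which the predecessor of $C$ is attached. By the rule for $p=q(C)$, the copy $C$ has a successor $C'$ via an edge with tail $q(C)$. By definition, the head of this edge is $q(C')$.

\item There are finitely many copies, so following successors leads to a cycle $C_1,\dots,C_m,C_{m+1}=C_1$ of $m$ distinct copies. Their states $q_i=q(C_i)$ form a closed walk of $\Gamma$. Let $z_1=0,z_2,\dots$ be the points which it visits, and put $h=g_{C_1}\,g(q_1,0)^{-1}$. By the definition of the maps $\pi_e$ and induction,
\[
g_{C_i}=h\,g(q_i,z_i)\qquad(1\leq i\leq m+1).
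\]
Taking $i=m+1$ gives $z_{m+1}=z_1$. If $z_i=z_{i'}$ with $i,i'\leq m$, then $C_i$ and $C_{i'}$ overlap by (\ref{eq_core}), and so $i=i'$. Therefore the closed walk is a loop.
\end{itemize}

Thus $P$ is compatible with the domino exactly when $\Gamma$ has a loop, and the theorem follows.
\end{proof}

\noindent\textbf{Remark 1.} In \cite{yz24}, the encoder, the selector and the linker are different tiles, and the simulation is forced by the need to fill the whole space. A common multiple need not fill any prescribed region. In our construction, each copy of $P$ is an encoder and also serves as the selector for its successor. The simulation is forced only by the odd lengths of the wires, and the dominoes along a wire take the place of the linker. The use of offsets to give many states to a single shape also appears in self-assembly \cite{ddfpsww14}, and the use of keyed bumps and dents goes back to Golomb \cite{g70}.

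\section{Conclusion}\label{sec_conclu}

Compatibility of two polyominoes is undecidable, even when one is the domino and the other is simply connected. For the monomino the problem is trivial. Is it undecidable for every other fixed polyomino $Q$?

Our common multiples use rotated and reflected copies of $P$, and they have holes. Does the problem stay undecidable if only translates of $P$ may be used, or if the common multiple is required to be simply connected?

\end{document}
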